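\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\vd}{\overset{\tt v}{\nabla}}
\newcommand{\hd}{\overset{\tt h}{\nabla}}

\begin{document}

\title[Carleman estimates for magnetic flows]{Carleman estimates, tensor tomography and rigidity for magnetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the tensor tomography problem for magnetic flows of nonpositive magnetic curvature, in every dimension and for tensors of every order. In negative magnetic curvature we prove a Carleman estimate whose constant depends only on the curvature bound. It implies stability of the magnetic X-ray transform and local rigidity of the marked magnetic action spectrum. The magnetic Pestov identity does not localize to single frequencies, but we show that it is tridiagonal and compute its entries. We then find binomial weights which cancel the loss caused by the magnetic field.
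\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.}
Tensor tomography asks whether a tensor field whose integrals along geodesics vanish must be a derivative. In negative curvature the answer is positive \cite{GK,PeSh,CS}. This fact underlies spectral rigidity and the local rigidity of the marked length spectrum \cite{GL}. Paternain and Salo \cite{PS} strengthened it to a Carleman estimate with weights in the vertical frequency, which also absorbs general connections and Higgs fields. On simple manifolds with boundary, tensor tomography has recently been established without a curvature assumption \cite{Pa}.

We study the same questions for a charged particle in a magnetic field. Dairbekov and Paternain \cite{DP} treated tensors of order at most one for Anosov magnetic flows, and Ainsworth \cite{Ai} treated order two on surfaces. See \cite{DPSU} for the problem with boundary. The closest work is that of Beaufort \cite{Be}, who derives magnetic Pestov identities in all dimensions and applies them to tensor tomography under a negative curvature hypothesis. To our knowledge, it was not known that the sign of the magnetic curvature alone suffices for tensors of all orders. We prove that it does, and we allow the curvature to vanish.

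We do not settle tensor tomography for arbitrary Anosov manifolds of dimension at least three. Our method needs a sign on the curvature, and for a vanishing magnetic field our injectivity and rigidity statements reduce to known ones.

\medskip
\noindent{\bf Main estimates.}
Let $(M,g)$ be a compact connected oriented Riemannian manifold of dimension $d\ge2$, with or without boundary. Let $\Omega$ be a $2$-form, and define the Lorentz force $Y$ by $\Omega(v,w)=\ip{Yv,w}$. The equation $D_t\dot\gamma=Y\dot\gamma$ defines a volume preserving flow on the unit sphere bundle $SM$, with generator
\[
G=X+V,\qquad Vu=\ip{Yv,\vd u}.
\]
Here $X$ is the geodesic vector field and $\vd$ is the vertical gradient. For orthonormal $v,w$, the \emph{magnetic sectional curvature} is (see \cite{Wo,As})
\[
K_Y(v,w)=\ip{R(w,v)v,w}-\ip{(\nabla_wY)v,w}+\tfrac14|Yw|^2+\tfrac34\ip{Yv,w}^2 .
\]
We expand functions on $SM$ in vertical spherical harmonics, $u=\sum_{l\ge0}u_l$, and say that $u$ has degree at most $m$ if $u_l=0$ for $l>m$. Unmarked norms are those of $L^2(SM)$. If $M$ has boundary, the functions $u$ below are always assumed to vanish on $\partial(SM)$.

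\begin{Theorem}\label{thm:carleman}
Suppose that $K_Y\le-\kappa<0$. For every integer $m\ge1$ and every $u\in C^\infty(SM)$,
\[
\sum_{l=m}^\infty w_l\norm{u_l}^2\le\frac{4}{\kappa m}\sum_{l=m}^\infty w_l\norm{(Gu)_{l+1}}^2,
\qquad w_l=l\binom{l+m+d-3}{l-m}.
\]
\end{Theorem}

The weight $w_l$ is a polynomial in $l$ of degree $2m+d-2$. Thus the lowest frequency $m$ also serves as the large Carleman parameter. In nonpositive curvature we obtain the following vanishing theorem.

\begin{Theorem}\label{thm:nonpositive}
Suppose that $K_Y\le0$. Let $u\in C^\infty(SM)$, and assume that $Gu$ has degree at most $m$, where $m\ge1$. Then $Xu_l=Vu_l=0$ for all $l\ge m$. In particular
\[
Gu=G(u_0+\dots+u_{m-1}).
\]
\end{Theorem}

The curvature threshold is sharp. On a closed complex hyperbolic manifold of holomorphic curvature $-4$, take $Y=bJ$ with $b$ constant. Then
\[
K_Y(v,w)=(b^2/4-1)(1+3\ip{Jv,w}^2),
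\]
so the theorem applies exactly when $|b|\le2$. For $|b|>2$ the flow is periodic \cite{Ad} and has nonconstant smooth first integrals. The conclusion fails for these, since it would make them first integrals of the geodesic flow.

\medskip
\noindent{\bf Applications.}

\smallskip
\noindent{\it The attenuated transport equation.}
The large parameter absorbs terms of order zero, such as an arbitrary matrix connection and Higgs field. This gives the magnetic counterpart of \cite[Theorem 1.4]{PS}.

\begin{Theorem}\label{thm:attenuated}
Suppose that $K_Y\le-\kappa<0$. Let $u\in C^\infty(SM,\mathbb C^k)$ solve $Gu+\mathcal A(u)=f$, where $f$ has finite degree and, for all large $l$,
\[
\norm{\mathcal A(u)_l}\le C_0(\norm{u_{l-1}}+\norm{u_l}+\norm{u_{l+1}}).
\]
Then $u$ has finite degree.
\end{Theorem}

\noindent{\it The magnetic X-ray transform.}
Let $M$ be closed. For a closed orbit $\gamma$ of period $T_\gamma$, put $If(\gamma)=T_\gamma^{-1}\int_\gamma f$. A function of degree at most $m$ is the same as a pair of symmetric tensors of orders $m$ and $m-1$. The natural kernel of $I$ on such functions is
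\[
\mathcal P_m=\{Gu\;;\;u\in C^\infty(SM)\text{ has degree at most }m-1\}.
\]

\begin{Theorem}\label{thm:xray}
Let $M$ be closed, let the magnetic flow be Anosov, and let $m\ge1$. Let $f\in C^\infty(SM)$ have degree at most $m$.
\begin{enumerate}
\item[(a)] If $K_Y\le0$ and $If=0$, then $f\in\mathcal P_m$.
\item[(b)] If $K_Y<0$, there are $C,r$ and $\tau\in(0,1)$, independent of $f$, such that
\[
\operatorname{dist}_{L^2}(f,\mathcal P_m)\le C\norm{If}_{\ell^\infty}^{\tau}\norm{f}_{C^r}^{1-\tau}.
\]
\end{enumerate}
\end{Theorem}

The results so far do not require $d\Omega=0$. When $\Omega$ is closed and $K_Y<0$, the Anosov property is automatic \cite{Wo}.

\smallskip
\noindent{\it The marked action spectrum.}
Suppose that $M$ and $\Omega$ are closed and that the flow is Anosov. Consider a nearby system $(g+h,\Omega+d\theta)$. By structural stability, each closed magnetic geodesic $\gamma$ of $(g,\Omega)$ corresponds to a nearby closed magnetic geodesic $\gamma'$ of the new system. Its action is
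\[
\mathbb A_{h,\theta}(\gamma)=\operatorname{length}_{g+h}(\gamma')-\int_{\gamma'}\theta-\int_\Sigma\Omega,
\]
where $\Sigma$ is the thin cylinder with $\partial\Sigma=\gamma'-\gamma$. The form $\Omega$ need not be exact.

\begin{Theorem}\label{thm:rigidity}
Let $M$ be closed, $d\Omega=0$ and $K_Y<0$. There are $r$ and $\varepsilon>0$ with the following property. If $h,\theta$ are smooth, $\norm{h}_{C^r}+\norm{\theta}_{C^r}<\varepsilon$, and $\mathbb A_{h,\theta}=\mathbb A_{0,0}$, then there is a diffeomorphism $\psi$, isotopic to the identity, such that
\[
\psi^*(g+h)=g,\qquad \psi^*(\Omega+d\theta)=\Omega.
\]
\end{Theorem}

\noindent{\bf Methods.}
The operator $V$ has order one in the vertical variable, so it cannot be treated as an attenuation in the estimate of \cite{PS}. If one cuts off the magnetic Pestov identity below frequency $m$, an error of size $m^3\norm{Y}_\infty^2\norm{u_m}^2$ appears, while the curvature gains only $\kappa m^2\norm{u_m}^2$. A direct argument therefore needs a smallness condition on $Y$ which worsens with $m$.

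We remove this error in two steps. First, we extend the frequency localization of \cite{PS}: the magnetic Pestov form is tridiagonal, and each off-diagonal entry satisfies an exact identity of its own. A positive tridiagonal form stays positive when its off-diagonal entries are reduced in modulus, so we have two sequences of weights at our disposal. Second, we choose them so that $Vu_l$ is divided between the raising and lowering parts of $X$, in a proportion that depends on $l$. The resulting binomial coefficients are, up to a factor, the eigenvalues of a conformally covariant operator on the sphere \cite{Br}, although we do not use this fact. The passage from the linear estimate to Theorem \ref{thm:rigidity} follows the scheme of \cite{GL,GoL}.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:prelim} collects what we need about $SM$. Section \ref{sec:localization} proves the tridiagonal identity. Section \ref{sec:carleman} constructs the weights and proves Theorems \ref{thm:carleman} and \ref{thm:nonpositive}. The remaining theorems are proved in Section \ref{sec:applications}.

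\section{Geometric preliminaries}\label{sec:prelim}

The operator $G$ is real and scalar, so it is enough to prove our estimates for real-valued functions.

\medskip
\noindent{\bf Unit sphere bundle.}
We use the conventions of \cite[Section 2]{PS}. The vertical and horizontal gradients $\vd u$ and $\hd u$ take values in $v^\perp\subset T_xM$, and
\begin{equation}\label{eq:comm}
X\vd-\vd X=-\hd .
\end{equation}
Let $\Delta$ be the vertical Laplacian, and write
\[
n=d-2,\qquad \lambda_l=l(l+n),\qquad s_l=2l+n .
\]
Let $\mathcal H_l$ be the space of smooth functions with $-\Delta u=\lambda_lu$. Then $X=X_++X_-$, where $X_\pm:\mathcal H_l\to\mathcal H_{l\pm1}$. On each fibre $V$ is an infinitesimal rotation, so it is skew-adjoint and preserves every $\mathcal H_l$.

A function $F(x,v)\in T_xM$ has \emph{components of degree $l$} if its components in a basis of $T_xM$ are spherical harmonics of degree $l$, for every $x$. We denote the corresponding projection by $\Pi_l$. The full horizontal derivative $u\mapsto\hd u+(Xu)v$ preserves degrees in this sense, because parallel transport is an isometry between fibres. In particular $\norm{X_\pm u_l}$ decays rapidly in $l$ when $u$ is smooth.

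\begin{Lemma}\label{lem:proj}
If $u\in\mathcal H_l$, then $uv$ and $\vd u$ have components only in degrees $l\pm1$, and
\[
\Pi_{l+1}\vd u=-l\,\Pi_{l+1}(uv),\qquad \Pi_{l-1}\vd u=(l+n)\,\Pi_{l-1}(uv).
\]
\end{Lemma}

\begin{proof}
Multiplication by a coordinate $v_i$ changes the degree by one. The product rule gives $2(\vd u)_i=(\lambda_l+d-1+\Delta)(v_iu)$. Now use $\lambda_{l+1}-\lambda_l=2l+d-1$.
\end{proof}

\noindent{\bf The localized Pestov identity.}
Put $\alpha_0=d-1$ and, for $l\ge1$,
\[
\alpha_l=s_l\Big(1+\frac1{l+n}\Big),\qquad \beta_l=s_l\Big(1-\frac1l\Big).
\]
Since $s_l^2=4\lambda_l+n^2$, these numbers satisfy
\begin{equation}\label{eq:ab}
\frac{\alpha_l-\beta_l}{4}=1+\frac{n^2}{4\lambda_l},\qquad
\alpha_ls_{l-1}-\beta_ls_{l+1}=\frac{s_l(n^2+2n)}{\lambda_l}\ge0 .
\end{equation}

We quote three facts from \cite[(4.2), Proposition 5.1, Lemma 5.3]{PS}. For $u\in\mathcal H_l$ with $l\ge1$,
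\begin{equation}\label{eq:hodge}
\hd u=\vd\Big(\frac{X_+u}{l+1}-\frac{X_-u}{l+n-1}\Big)+Z(u),
\end{equation}
where $Z(u)\perp v$ is divergence free on each fibre. The $X_-$ term is omitted when $l=1$. Writing $Rw=R(w,v)v$, one has
\begin{equation}\label{eq:pestov}
\norm{Z(u)}^2-(R\vd u,\vd u)=\beta_{l+1}\norm{X_+u}^2-\alpha_{l-1}\norm{X_-u}^2 .
\end{equation}
Finally,
\begin{equation}\label{eq:Rdiag}
(R\vd u,\vd u')=0\quad\text{if }u\in\mathcal H_l,\ u'\in\mathcal H_j,\ j\ne l.
\end{equation}

Note that $Z(u)$ has components of degree $l$. Indeed, it differs from $\hd u+(Xu)v$ by
\[
\Big((X_+u)v+\frac{\vd X_+u}{l+1}\Big)+\Big((X_-u)v-\frac{\vd X_-u}{l+n-1}\Big),
\]
and the parts of degree $l\pm2$ in these brackets cancel by Lemma \ref{lem:proj}.

\section{Frequency localization with a magnetic field}\label{sec:localization}

For $u\in C^\infty(SM)$ we write
\[
a_l=X_+u_{l-1},\qquad b_l=X_-u_{l+1},\qquad c_l=Vu_l,
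\]
so that $(Gu)_l=a_l+b_l+c_l$. If $u$ has finite degree and $u_0=0$, let $Z(u)=\sum_l Z(u_l)$ and define
\begin{align*}
F(u)&=YZ(u)+\sum_{i=1}^d\ip{(\nabla_{e_i}Y)v,\vd u}\,e_i,\\
\mathcal Q(u)&=\norm{Z(u)}^2-(R\vd u,\vd u)+(F(u),\vd u),
\end{align*}
where $(e_i)$ is any orthonormal basis of $T_xM$. We first show that the magnetic curvature controls this quadratic form.

\begin{Lemma}\label{lem:positive}
If $K_Y\le-\kappa\le0$, then
\[
\mathcal Q(u)\ge\sum_{l\ge1}\Big(\kappa\lambda_l\norm{u_l}^2+\frac{\alpha_l-\beta_l}4\norm{c_l}^2\Big).
\]
\end{Lemma}

\begin{proof}
Put $\eta=\vd u$. The projection of $Y\eta$ to $v^\perp$ is $W=Y\eta+(Vu)v$, and $|W|^2=|Y\eta|^2-(Vu)^2$. We compute the divergence of $W$ on a fibre. Let $(e_j)$ be an orthonormal basis of $v^\perp$ and let $H$ be the vertical Hessian of $u$. The derivative of $\eta$ in the direction $e_j$ is $He_j-\ip{\eta,e_j}v$. Since $H$ is symmetric and $Y$ is skew, the divergence of $W$ equals
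\[
\sum_j\ip{e_j,YHe_j}-\ip{\eta,Yv}+(d-1)Vu=n\,Vu .
\]
The gradient part of $W$ therefore has squared norm $n^2\sum_l\norm{c_l}^2/\lambda_l$. The field $Z(u)$ pairs only with the divergence free part of $W$, so
\[
\norm{Z(u)}^2-(Z(u),Y\eta)\ge-\frac14\norm{Y\eta}^2+\frac14\norm{Vu}^2+\frac{n^2}4\sum_l\frac{\norm{c_l}^2}{\lambda_l}.
\]
The curvature assumption gives, pointwise,
\[
-\ip{R\eta,\eta}+\ip{(\nabla_\eta Y)v,\eta}\ge\kappa|\eta|^2+\tfrac14|Y\eta|^2+\tfrac34(Vu)^2 .
\]
Integrate this inequality, add it to the previous one, and use \eqref{eq:ab}.
\end{proof}

Next we compute the entries of $\mathcal Q$.

\begin{Proposition}\label{prop:tridiagonal}
One has $\mathcal Q(u)=\sum_{l\ge1}(D_l+E_l)$, where
\begin{align*}
D_l&=\beta_{l+1}\norm{a_{l+1}}^2-\alpha_{l-1}\norm{b_{l-1}}^2,\\
E_l&=\beta_{l+1}(a_{l+1},c_{l+1})-\alpha_l(b_l,c_l).
\end{align*}
Here $D_l$ is quadratic in $u_l$, and $E_l$ is bilinear in $u_l$ and $u_{l+1}$.
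\end{Proposition}

\begin{proof}
The fields $Z(u_l)$ are mutually orthogonal. By \eqref{eq:pestov} and \eqref{eq:Rdiag}, the first two terms of $\mathcal Q(u)$ add up to $\sum D_l$.

Each $\nabla_{e_i}Y$ is skew, so $F(u_l)$ has components of degree $l$. Lemma \ref{lem:proj} then gives
\begin{equation}\label{eq:cross}
(F(u),\vd u)=\sum_{l\ge1}\Big[(l+n+1)\,(F(u_l),u_{l+1}v)-l\,(F(u_{l+1}),u_lv)\Big].
\end{equation}
We evaluate these pairings by means of the commutator $[X,V]$. By \eqref{eq:comm},
\[
[X,V]u=\ip{(\nabla_vY)v,\vd u}-\ip{Yv,\hd u}.
\]
Inserting \eqref{eq:hodge}, with the same convention for $j=1$, we obtain
\[
\ip{F(u_j),v}=[X,V]u_j+V\Big(\frac{a_{j+1}}{j+1}-\frac{b_{j-1}}{j+n-1}\Big).
\]
Since $X$ and $V$ are skew-adjoint,
\[
([X,V]u_l,u_{l+1})=(a_{l+1},c_{l+1})-(b_l,c_l)=-([X,V]u_{l+1},u_l).
\]
It follows that
\begin{align*}
(F(u_l),u_{l+1}v)&=\frac{l}{l+1}(a_{l+1},c_{l+1})-(b_l,c_l),\\
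(F(u_{l+1}),u_lv)&=-(a_{l+1},c_{l+1})+\frac{l+n+1}{l+n}(b_l,c_l).
\end{align*}
In the bracket of \eqref{eq:cross}, the coefficient of $(a_{l+1},c_{l+1})$ is therefore $ls_{l+1}/(l+1)=\beta_{l+1}$. The coefficient of $(b_l,c_l)$ is $-(l+n+1)s_l/(l+n)=-\alpha_l$. Hence the bracket equals $E_l$.
\end{proof}

The diagonal and off-diagonal entries can now be weighted separately.

\begin{Lemma}\label{lem:twoweights}
Suppose that $K_Y\le-\kappa\le0$, and let $m\ge1$. Let $(P_l)_{l\ge m}$ be a positive sequence of polynomial growth, and let $N_l^2\le P_lP_{l+1}$. For every $u\in C^\infty(SM)$,
\[
\sum_{l\ge m}(P_lD_l+N_lE_l)\ge\sum_{l\ge m}P_l\Big(\kappa\lambda_l\norm{u_l}^2+\frac{\alpha_l-\beta_l}4\norm{c_l}^2\Big).
\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:positive} and Proposition \ref{prop:tridiagonal} to $\sum_{l=m}^L\epsilon_l\sqrt{P_l}\,u_l$, where $\epsilon_l=\pm1$. This gives the truncated inequality with $N_l=\epsilon_l\epsilon_{l+1}\sqrt{P_lP_{l+1}}$ for $m\le l<L$. The signs $\epsilon_l\epsilon_{l+1}$ can be prescribed independently, and the inequality is affine in the numbers $N_l$. It therefore holds on the whole box $|N_l|\le\sqrt{P_lP_{l+1}}$. Let $L\to\infty$, using rapid decay.
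\end{proof}

\section{Carleman estimates}\label{sec:carleman}

Fix $m\ge1$ and put $\sigma=s_{m-1}$. For $l\ge m$ define
\[
B_l=\binom{l+m+n-1}{l-m},\qquad P_l=\frac{B_l}{s_l},\qquad t_l=\frac{\sigma}{s_l},
\]
and set $P_{m-1}=0$, $t_{m-1}=1$. Thus $w_l=lB_l$, and for $l\ge m$
\begin{equation}\label{eq:ratio}
\frac{B_{l+1}}{B_l}=\frac{l+m+n}{l-m+1}=\frac{s_{l+1}+\sigma}{s_l-\sigma}>1 .
\end{equation}
For $l\ge m-1$ we split $(Gu)_l=p_l+q_l$, where
\[
p_l=a_l+\frac{1+t_l}2\,c_l,\qquad q_l=b_l+\frac{1-t_l}2\,c_l .
\]
With this splitting the magnetic field leaves no error term.

\begin{Proposition}\label{prop:main}
If $K_Y\le-\kappa\le0$, then for every $u\in C^\infty(SM)$
\[
\kappa\sum_{l\ge m}\lambda_lP_l\norm{u_l}^2+\sum_{l\ge m-1}\alpha_lP_{l+1}\norm{q_l}^2\le\sum_{l\ge m+1}\beta_lP_{l-1}\norm{p_l}^2 .
\]
\end{Proposition}

\begin{proof}
For $l\ge m-1$ define
\[
N_l=(1+t_{l+1})P_l=(1-t_l)P_{l+1},\qquad \rho_l=(1-t_l)(1+t_{l+1}).
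\]
The two expressions for $N_l$ agree by \eqref{eq:ratio}, and $N_{m-1}=\rho_{m-1}=0$. If $l\ge\max(m-1,1)$, then
\begin{equation}\label{eq:rho}
\rho_l=1-\frac{\sigma(\sigma+2)}{s_ls_{l+1}}\le1 .
\end{equation}
Since $N_l^2=\rho_lP_lP_{l+1}$, Lemma \ref{lem:twoweights} applies. Grouping terms by frequency, we write its left hand side as
\[
-\alpha_{m-1}P_m\norm{q_{m-1}}^2+\sum_{l\ge m}\Phi_l,
\]
where
\[
\Phi_l=\beta_l\big(P_{l-1}\norm{a_l}^2+N_{l-1}(a_l,c_l)\big)-\alpha_l\big(P_{l+1}\norm{b_l}^2+N_l(b_l,c_l)\big).
\]
Now complete both squares. Using $P_{l+1}(1-t_l)^2=\rho_lP_l$ and $P_{l-1}(1+t_l)^2=\rho_{l-1}P_l$, we get
\[
\Phi_l=\beta_lP_{l-1}\norm{p_l}^2-\alpha_lP_{l+1}\norm{q_l}^2+\frac{\alpha_l\rho_l-\beta_l\rho_{l-1}}4\,P_l\norm{c_l}^2 .
\]
The last term is absorbed by the $\norm{c_l}^2$ term in Lemma \ref{lem:twoweights}, provided that
\[
\alpha_l(1-\rho_l)\ge\beta_l(1-\rho_{l-1}).
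\]
For $l=1$ this holds because $\beta_1=0$. For $l\ge2$ it follows from \eqref{eq:rho} and the inequality $\alpha_ls_{l-1}\ge\beta_ls_{l+1}$ in \eqref{eq:ab}.
\end{proof}

We record two bounds for the coefficients. For $l\ge m+1$, \eqref{eq:ab} and \eqref{eq:ratio} give
\begin{equation}\label{eq:gap}
\frac{\beta_lP_{l-1}}{\alpha_lP_{l+1}}\le\frac{B_{l-1}}{B_{l+1}}\le\frac{B_{l-1}}{B_l}=\frac{l-m}{l+m+n-1}<1 .
\end{equation}
Also $\beta_l\le s_l-2=s_{l-1}$, so that $\beta_lP_{l-1}\le B_{l-1}$.

\begin{proof}[Proof of Theorem \ref{thm:carleman}]
If $0<\mu<\nu$, the Cauchy--Schwarz inequality gives
\[
\mu\norm{p}^2-\nu\norm{q}^2\le\frac{\mu}{1-\mu/\nu}\norm{p+q}^2.
\]
For $l\ge m+1$ we apply this with $\mu=\beta_lP_{l-1}$ and $\nu=\alpha_lP_{l+1}$. By the bounds above,
\[
\frac{\mu}{1-\mu/\nu}\le B_{l-1}\frac{l-1+m+n}{2m-1+n}\le B_{l-1}\frac{l-1+m}{2m-1}\le\frac{2w_{l-1}}m .
\]
Moreover $\lambda_lP_l\ge w_l/2$. Proposition \ref{prop:main} now yields
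\begin{equation}\label{eq:full}
\frac\kappa2\sum_{l\ge m}w_l\norm{u_l}^2+\sum_{l=m-1}^m\alpha_lP_{l+1}\norm{q_l}^2\le\frac2m\sum_{l\ge m}w_l\norm{(Gu)_{l+1}}^2,
\end{equation}
which contains the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonpositive}]
By assumption $p_l=-q_l$ for $l\ge m+1$. Proposition \ref{prop:main} with $\kappa=0$, together with \eqref{eq:gap}, shows that $q_l=0$ for all $l\ge m-1$. In other words $b_{m-1}=0$ and
\[
b_l+\frac12\Big(1-\frac{s_{m-1}}{s_l}\Big)c_l=0,\qquad l\ge m .
\]
The hypothesis also holds with $m+1$ in place of $m$, so
\[
b_l+\frac12\Big(1-\frac{s_m}{s_l}\Big)c_l=0,\qquad l\ge m .
\]
Hence $b_l=c_l=0$ for $l\ge m$. The equation $(Gu)_l=0$ then gives $a_l=0$ for $l\ge m+1$. Thus $X_\pm u_l=Vu_l=0$ for $l\ge m$.
\end{proof}

\section{Applications}\label{sec:applications}

\noindent{\bf The attenuated transport equation.}

\begin{proof}[Proof of Theorem \ref{thm:attenuated}]
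If $m$ is large, then for all $l\ge m$
\[
\norm{(Gu)_{l+1}}^2\le3C_0^2(\norm{u_l}^2+\norm{u_{l+1}}^2+\norm{u_{l+2}}^2).
\]
Apply Theorem \ref{thm:carleman} to each component of $u$. Since $w_l$ is increasing,
\[
\sum_{l\ge m}w_l\norm{u_l}^2\le\frac{36C_0^2}{\kappa m}\sum_{l\ge m}w_l\norm{u_l}^2 .
\]
The sum is finite because $u$ is smooth. It vanishes once $m>36C_0^2/\kappa$.
\end{proof}

\noindent{\bf The magnetic X-ray transform.}
From now on $M$ is closed and the flow is Anosov. It preserves volume, so it is transitive. We use the following known results on such flows.

\begin{enumerate}
\item[(A)] If $f$ is smooth and $If=0$, then $f=Gu$ for a smooth $u$ \cite{LMM}.

\item[(B)] There are $\beta,\tau_0\in(0,1)$ such that every $f\in C^1(SM)$ can be written as $f=Gu'+e'$, with $u',Gu'\in C^\beta$ and
$\norm{e'}_{C^\beta}\le C\norm{If}_{\ell^\infty}^{\tau_0}\norm{f}_{C^1}^{1-\tau_0}$ \cite{GoL}.

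\item[(C)] There are continuous operators $R_\pm:C^\infty(SM)\to\mathcal D'(SM)$ with $GR_\pm f=f-\bar f$, where $\bar f$ is the mean of $f$. The wavefront sets of $R_+f$ and $R_-f$ lie in two fixed disjoint closed cones $\Gamma_+$ and $\Gamma_-$. The operator $\Pi=R_+-R_-$ satisfies $\Pi G=0$ and is bounded from $H^s$ to $H^{-1}$ for every $s>0$ \cite{FS}, \cite[Section 2]{Gu}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:xray}]
Part (a) follows from (A) and Theorem \ref{thm:nonpositive}.

For (b) we first construct a smooth approximate solution of $Gu=f$. Choose a real pseudodifferential operator $A$ of order zero which is microlocally $0$ near $\Gamma_+$ and microlocally the identity near $\Gamma_-$. Put
\[
u=AR_+f+(1-A)R_-f=R_-f+A\Pi f,\qquad e=Gu-f=GA\Pi f-\bar f .
\]
Then $u$ is smooth. By the closed graph theorem $f\mapsto e$ is continuous on $C^\infty(SM)$. Thus for each $k$ there is $r\ge1$ with $\norm{e}_{H^{2k+2}}\le C\norm{f}_{C^r}$.

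Write $f=Gu'+e'$ as in (B), and fix $0<s<\beta$. By Friedrichs' lemma there are smooth $u'_j$ with $Gu_j'\to Gu'$ in $H^s$. Hence $\Pi f=\Pi e'$, and $f$ and $e'$ have the same mean. It follows that $\norm{e}_{H^{-2}}\le C\norm{e'}_{C^\beta}$. Interpolation gives
\begin{equation}\label{eq:error}
\norm{e}_{H^k}\le C\norm{If}_{\ell^\infty}^{\tau}\norm{f}_{C^r}^{1-\tau},\qquad\tau=\tau_0/2 .
\end{equation}

Now take $k=m+d$. For $l\ge m+1$ we have $(Gu)_l=e_l$, so \eqref{eq:full} gives
\[
\norm{u_m}+\norm{q_{m-1}}+\norm{q_m}\le C\norm{e}_{H^k}.
\]
Since $\norm{c_m}\le C\norm{u_m}$, the same bound holds for $b_{m-1}$, $b_m$ and $c_m$. The part of degree at most $m$ of the equation $Gu=f+e$ reads
\[
f-G(u_0+\dots+u_{m-1})=b_{m-1}+b_m+c_m-(e_0+\dots+e_m).
\]
Together with \eqref{eq:error}, this proves (b).
\end{proof}

By density, (b) also holds for functions $f$ of class $C^r$ and degree at most $m$.

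\medskip
\noindent{\bf The marked action spectrum.}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
To a pair $(h,\theta)$ we associate the function
\[
f_{h,\theta}(x,v)=\tfrac12h(v,v)-\theta(v),
\]
which has degree at most two and determines the pair. Fix $\alpha\in(0,1)$ and a large integer $k$, to be chosen at the end.

\smallskip
\emph{Step 1: choice of gauge.} We argue as in \cite{CDS,DPSU}. For a small vector field $\xi$ and a function $\varphi$, let $\psi_t(x)=\exp_x(t\xi(x))$ and $\psi=\psi_1$. Define
\[
\tilde h=\psi^*(g+h)-g,\qquad
\tilde\theta=\psi^*\theta+\int_0^1\Omega(\partial_t\psi_t,d\psi_t\,\cdot\,)\,dt-d\varphi .
\]
Then $\Omega+d\tilde\theta=\psi^*(\Omega+d\theta)$, and $\mathbb A_{\tilde h,\tilde\theta}=\mathbb A_{h,\theta}$ by Stokes' theorem. At the origin, the derivative of $f_{\tilde h,\tilde\theta}$ with respect to $(\xi,\varphi)$ is
\[
\mathcal D(\xi,\varphi)=\tfrac12(\mathcal L_\xi g)(v,v)-\Omega(\xi,v)+d\varphi(v)=G(\ip{\xi,v}+\varphi).
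\]
This is a first order operator on $M$ with injective principal symbol. By transitivity its kernel consists of the pairs $(0,\text{const})$. Let $\mathcal D^*$ be its adjoint for the $L^2(SM)$ product. Then $\mathcal D^*\mathcal D$ is an isomorphism from $C^{k+1,\alpha}$ to $C^{k-1,\alpha}$ on the pairs whose second component has mean zero, and $\mathcal D^*$ takes values in such pairs.

The map $(\xi,\varphi,h,\theta)\mapsto\mathcal D^*f_{\tilde h,\tilde\theta}\in C^{k-1,\alpha}$ is of class $C^1$ for $(\xi,\varphi)\in C^{k+1,\alpha}$ and $(h,\theta)\in C^{k+3}$. By the implicit function theorem it vanishes for a suitable small $(\xi,\varphi)$, whenever $(h,\theta)$ is small in $C^{k+3}$. We may therefore assume that $f=f_{h,\theta}$ is orthogonal to $\mathcal P_2$ and small in $C^k$.

\smallskip
\emph{Step 2: linearization of the action.} Put $\delta=\norm{f}_{C^4}$. For $0\le s\le1$ let $G_s$ generate the flow of $(g+sh,\Omega+s\,d\theta)$, transferred to $SM$ by rescaling the fibres. By structural stability with differentiable dependence on the vector field \cite[Appendix A]{LMM}, there are homeomorphisms $\Psi_s$, differentiable along $G$, and functions $\chi_s$ such that
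\[
d\Psi_s(G)=\chi_s\,G_s\circ\Psi_s,\qquad d_{C^0}(\Psi_s,\mathrm{Id})+\norm{\chi_s-1}_{C^0}\le C\delta .
\]
Let $\gamma_s$ be the continuation of a closed orbit $\gamma$, parametrized with unit speed for $g+sh$. It is a critical point of the action, so
\[
\frac{d}{ds}\mathbb A_{sh,s\theta}(\gamma)=\int\Big(\tfrac12h(\dot\gamma_s,\dot\gamma_s)-\theta(\dot\gamma_s)\Big)dt=\int_\gamma f+O(T_\gamma\delta^2),
\]
uniformly in $\gamma$. Integrating in $s$ and using $\mathbb A_{h,\theta}=\mathbb A_{0,0}$, we obtain $\norm{If}_{\ell^\infty}\le C\norm{f}_{C^4}^2$.

\smallskip
\emph{Step 3: conclusion.} Theorem \ref{thm:xray}(b) with $m=2$ gives $\norm{f}\le C\norm{f}_{C^{r_0}}^{1+\tau}$, for some $r_0\ge4$ independent of $k$. If $k$ is large enough, Sobolev embedding and interpolation give
\[
\norm{f}_{C^{r_0}}^{1+\tau}\le C\norm{f}\,\norm{f}_{C^k}^{\tau}.
\]
Since $\norm{f}_{C^k}$ is small, $f=0$. Thus the diffeomorphism $\psi$ of Step 1 has the required properties. It is smooth because it is an isometry between smooth metrics.
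\end{proof}

\end{document}
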